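# Lattice list decoding and the Gaussian relay channel: a short proof from one random vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Devroye showed that nested lattice codes can be list decoded above capacity in mixed noise, and deduced that such codes achieve the Decode-and-Forward (DF) rate of the Gaussian relay channel. We give a short proof of their list decoding theorem from first principles, with the same dithered Voronoi encoder and the same lattice list decoder. The entire lattice chain is obtained from multiples of one random vector. The only counting estimate needed is the mean number of lattice points in a ball, which we get by slicing the ball. The theorem follows for all additive noise of bounded empirical power. We then recover the DF rate for any number of relays, and the Compress-and-Forward (CF) rate.

**Keywords:** nested lattices, list decoding, Gaussian relay channel, decode and forward, compress and forward.

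## I. Introduction

A receiver that cannot identify a message from one link can still narrow it down to a list, and let a second link finish the job. Song and Devroye [1] carried this out with nested lattice codes. Their key result [1, Theorem 3] says that at a rate $R$ above the capacity $C$, a lattice decoder can produce a reliable list of about $2^{n(R-C)}$ messages, even when the noise includes other lattice signals. From it they obtain the DF rate of Cover and El Gamal [2] with lattice codes [1, Theorem 7].

### A. Goal and motivation

The proof in [1] rests on deep inputs. It needs nested lattices that are good both for covering and for channel coding [3], [4], and a pointwise Gaussian bound on the density of the mixed noise. Our aim is to prove the same theorem without these inputs and without citing any other existence theorem for lattices.

### B. Related work

**Good nested lattices.** With lists of size one, the theorem contains the capacity theorem of Erez and Zamir [3]. The simplest complete route to it that we know starts from the chains of Ordentlich and Erez [5]. They lift nested linear codes over a growing prime field, compare grid-point counts with volumes, and establish quantization and coding properties by separate arguments. Qi, Feng and Huang [6] also work through finite-field codes. Ling and Belfiore [7] use a single lattice, but replace Voronoi shaping by Gaussian shaping.

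**Ideas we borrow.** Our random lattice is the classical one from proofs of the Minkowski–Hlawka theorem [8], [9]. The Jensen step in Lemma 3 is due to Ordentlich [10], who applied it to a single random lattice. Our noise condition is essentially the semi norm-ergodicity of [5], and Lemma 1 is a version of their theorem on mixture noise. Dithering, MMSE scaling, and the comparison of a Voronoi region with a ball come from [3].

**Relay channels.** We claim no new relaying strategy. For one relay we forward a bin index as in [2], with lattice cosets as bins, as Nokleby and Aazhang do [11]. For several relays we intersect lists as in [1], [12]. The CF scheme is that of [1], which builds on [13].

### C. Contributions and outline

- **List decoding.** Section II contains the whole proof of the main result, Theorem 5. The simplification comes from the fact that the classical random lattice keeps its form when its random generator is multiplied by an integer. This gives chains with arbitrary indices at no cost, and one mean count then handles both shaping and decoding. We need no primes, linear codes, grid approximations, variance estimates for point counts, Siegel's formula, or asymptotics for the volume of a ball.
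- **Relaying.** Sections III and IV derive the single-source rates of [1] from Section II. We do not treat the multi-source examples of [1].
- **The list size.** The condition $|L|>2^{n(R-C)}$ in [1, Theorem 3] must be read as a strict inequality between exponents, and we prove it in that sense. Appendix A shows that the literal reading is false.

## II. Preliminaries and the Lattice List Decoder

### A. Lattices and noise

Logarithms are to base 2, and $C(x)=\frac12\log(1+x)$. Powers and rates are constants as the dimension $n$ grows, and "whp" means with probability tending to one. We write $|A|$ for volume and $\mathcal B_T$ for the closed ball of radius $\sqrt{nT}$ about the origin. Thus $|\mathcal B_T|/|\mathcal B_S|=(T/S)^{n/2}$.

For a lattice $\Lambda\subset\mathbb R^n$, let $\mathbf x\bmod\Lambda$ be the shortest vector of $\mathbf x+\Lambda$, with ties broken lexicographically. These vectors form the Voronoi region $\mathcal V$, of volume $V$. The second moment $\sigma^2(\Lambda)$ is the mean of $\|\mathbf x\|^2/n$ over $\mathcal V$.

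A *dither* $\mathbf U$ is uniform on $\mathcal V$ and known to all nodes. Translations preserve the uniform measure on $\mathbb R^n/\Lambda$. Hence, given $\Lambda$, the vector $(\mathbf t\pm\mathbf U)\bmod\Lambda$ is uniform on $\mathcal V$ and independent of $\mathbf t$ whenever $\mathbf U$ is independent of $\mathbf t$. This is the Crypto lemma [3].

We use two notions for sequences of random vectors.

- $\mathbf Z$ has *power at most $N$* if $\mathbf Z\in\mathcal B_T$ whp for every $T>N$.
- $\mathbf X$ is *spread at power $S>0$* if it has power at most $S$ and $\sup_{\mathbf x}\Pr\{\mathbf X\in\mathbf x+\mathcal B_T\}\to0$ for every $T<S$.

**Lemma 1.** *Powers add.* If $\mathbf X$ is spread at power $S$, and $\mathbf Z$ is independent of $\mathbf X$ and has power at most $N$, then $a\mathbf X+\mathbf Z$ has power at most $a^2S+N$ for every real $a$.

*Proof.* By scaling, assume $a=1$. For $\tau>0$,
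$$\|\mathbf X+\mathbf Z\|^2=(1+\tfrac1\tau)\|\mathbf X\|^2+(1+\tau)\|\mathbf Z\|^2-\tfrac1\tau\|\mathbf X-\tau\mathbf Z\|^2 .$$
Fix $0<\epsilon<S$. Whp $\|\mathbf X\|^2\le n(S+\epsilon)$ and $\|\mathbf Z\|^2\le n(N+\epsilon)$. Conditioning on $\mathbf Z$ shows that also $\|\mathbf X-\tau\mathbf Z\|^2>n(S-\epsilon)$ whp. So whp
$$\tfrac1n\|\mathbf X+\mathbf Z\|^2\le S+N+\tau N+\epsilon(2+\tau+2/\tau).$$
Take $\tau$ small, and then $\epsilon$ small. ∎

The *mixed noise* of [1] is a sum $\mathbf Z_G+\sum_{i=1}^{\ell}\mathbf Z_i$ of independent vectors. Here $\mathbf Z_G\sim\mathcal N(\mathbf 0,\sigma_G^2\mathbf I)$, and $\mathbf Z_i$ is uniform on the Voronoi region of a Rogers-good lattice of second moment $P_i$. Rogers-good means that $r_{\rm cov}/r_{\rm eff}\to1$, where $r_{\rm cov}$ is the largest norm in the region and $r_{\rm eff}$ is the radius of a ball of equal volume.

A ball has the least second moment for its volume, so $r_{\rm eff}^2/(n+2)\le P_i\le r_{\rm cov}^2/n$. Both squared radii are therefore $n(P_i+o(1))$. Since $\|\mathbf Z_i\|\le r_{\rm cov}$ and $\Pr\{\mathbf Z_i\in\mathbf x+\mathcal B_T\}\le(\sqrt{nT}/r_{\rm eff})^n$, the vector $\mathbf Z_i$ is spread at power $P_i$. By the law of large numbers and Lemma 1, mixed noise has power at most $N=\sigma_G^2+\sum_iP_i$.

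### B. Nested lattice chains from one vector

Given $V>0$, put $h=V/n^{n-1}$, draw $\boldsymbol\theta$ uniformly from $[0,n)^{n-1}$, and set
$$\mathbf v=(\boldsymbol\theta,h),\qquad \Lambda(\mathbf v)=\big(n\mathbb Z^{n-1}\times\{0\}\big)+\mathbb Z\mathbf v .$$
We call a random lattice with this law a *layered lattice of volume $V$*. Its $k$th layer is a copy of $n\mathbb Z^{n-1}$ at height $kh$, shifted by $k\boldsymbol\theta$.

For each integer $k\ne0$, the shift $k\boldsymbol\theta$ is uniform modulo $n$. Consequently, for every integer $m\ge1$, **the sublattice $\Lambda(m\mathbf v)$ is a layered lattice of volume $mV$.** The quotient $\Lambda(\mathbf v)/\Lambda(m\mathbf v)$ is cyclic of order $m$, generated by $\mathbf v$.

All our lattices have $V\le|\mathcal B_c|$ for some constant $c$. Enclosing this ball in a cube gives
$$h\le n(4c/n)^{n/2},\tag{1}$$
so the layer spacing tends to zero faster than any exponential.

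**Lemma 2.** *Mean count.* Let $\Lambda$ be layered of volume $V$, and fix $T>0$. For large $n$, any translate $A$ of $\mathcal B_T$ that contains $\mathbf 0$ contains on average at most $(1+2^{-n})|\mathcal B_T|/V$ nonzero points of $\Lambda$.

*Proof.* Let $r=\sqrt{nT}$. Nonzero points of layer $0$ have norm at least $n>2r$, so they miss $A$. Let $A_k$ be the slice of $A$ at height $kh$. For $k\neq0$, layer $k$ is uniformly shifted, so on average it puts
$$\mathrm{vol}_{n-1}(A_k)/n^{n-1}=h\,\mathrm{vol}_{n-1}(A_k)/V$$
points in $A$. The cylinders of height $h$ standing on the slices $A_k$ have disjoint interiors and lie in a ball of radius $r+h$. The total is thus at most $(1+h/r)^n|\mathcal B_T|/V$. Now apply (1). ∎

**Lemma 3.** *Shaping.* Let $\Lambda$ be layered of volume $V=|\mathcal B_S|$ and, given $\Lambda$, let $\mathbf X$ be uniform on $\mathcal V$. Then $\mathbf X$ is spread at power $S$. Moreover, $\sigma^2(\Lambda)\le P$ whp for every $P>S$.

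*Proof.* Fix $T>S$, and let $\nu(\mathbf x)$ be the number of points of $\mathbf x+\Lambda$ in $\mathcal B_T$. A coset meets $\mathcal B_T$ exactly when its shortest vector lies there. Giving each such coset total weight one yields
$$|\mathcal V\cap\mathcal B_T|=\int_{\mathcal B_T}\frac{d\mathbf x}{\nu(\mathbf x)} .$$
For $\mathbf x\in\mathcal B_T$, Lemma 2 applied to $\mathcal B_T-\mathbf x$ gives $\mathbb E\,\nu(\mathbf x)\le1+(1+2^{-n})|\mathcal B_T|/V$. By Jensen's inequality,
$$\Pr\{\mathbf X\in\mathcal B_T\}\ge\frac{|\mathcal B_T|/V}{1+(1+2^{-n})|\mathcal B_T|/V}\ge1-2^{-n}-(S/T)^{n/2}.\tag{2}$$
So $\mathbf X$ has power at most $S$. It is spread because its density is at most $1/|\mathcal B_S|$.

For large $n$, every coset of $\Lambda$ meets $[-n,n]^n$: reduce the last coordinate with $\mathbf v$, and then reduce the others modulo $n$. Hence $\|\mathbf X\|^2\le n^3$ always, and
$$\sigma^2(\Lambda)\le T+n^2\Pr\{\mathbf X\notin\mathcal B_T\mid\Lambda\}.$$
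By (2), the last term has mean tending to zero. Take $T<P$ and apply Markov's inequality. ∎

The next lemma allows arbitrary dependence between two lattices. This matters because the transmitted signal, which forms part of the decoder's effective noise, depends on the chain.

**Lemma 4.** *Decoding.* Let $\Lambda$ and $\Lambda'$ be layered lattices of volumes $V=|\mathcal B_S|$ and $V'\ge|\mathcal B_{S'}|$, with any joint law. Given both, let $\mathbf X$ be uniform on $\mathcal V$. Let $\mathbf Z$ be independent of $(\Lambda,\Lambda',\mathbf X)$ and have power at most $N$. If $a^2S+N<S'$, then $a\mathbf X+\mathbf Z\in\mathcal V'$ whp.

*Proof.* Choose $T$ with $a^2S+N<T<S'$, and then $S^+>S$ with $S^+T<SS'$. By Lemmas 3 and 1, whp $\mathbf X\in\mathcal B_{S^+}$ and $a\mathbf X+\mathbf Z\in\mathcal B_T$.

Fix $\mathbf y\in\mathcal B_T$. If $\mathbf y\notin\mathcal V'$, then the ball $\mathbf y+\mathcal B_T$ contains a nonzero point of $\Lambda'$. By Lemma 2, this has probability at most $2(T/S')^{n/2}$.

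The conditional density of $\mathbf X$ is at most $1/V$ whatever the lattices are, and $\mathbf Z$ is independent of $\Lambda'$. Therefore
$$
\begin{aligned}
\Pr\{\mathbf X\in\mathcal B_{S^+},\ a\mathbf X+\mathbf Z\in\mathcal B_T\setminus\mathcal V'\}
&\le\frac1V\int_{\mathcal B_{S^+}}\Pr\{a\mathbf x+\mathbf Z\in\mathcal B_T\setminus\mathcal V'\}\,d\mathbf x\\
&\le2\Big(\frac{S^+T}{SS'}\Big)^{n/2}\longrightarrow0 .\qquad∎
\end{aligned}
$$

### C. The lattice list decoder

We recall the scheme of [1]. Given a chain $\Lambda\subseteq\Lambda_s\subseteq\Lambda_c$, the messages $w$ label the points $\mathbf t(w)$ of $\Lambda_c\cap\mathcal V$. The transmitter sends
$$\mathbf X=(\mathbf t(w)-\mathbf U)\bmod\Lambda ,$$
which has mean power $\sigma^2(\Lambda)$. For a scaling coefficient $\alpha$, the receiver forms $\mathbf Y'=(\alpha\mathbf Y+\mathbf U)\bmod\Lambda$. It lists the messages whose codewords lie in
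$$\big(\Lambda_c\cap(\mathbf Y'+\mathcal V_s)\big)\bmod\Lambda .\tag{3}$$

**Theorem 5.** *Lattice list decoding in mixed noise.* Let $P,N>0$ and $\mathbf Y=\mathbf X+\mathbf Z$, where the independent noise $\mathbf Z$ has power at most $N$. In particular, $\mathbf Z$ may be mixed noise of total variance $N$. Let $K$ and $M$ be positive integers depending on $n$, with $K$ dividing $M$ and
$$\limsup_{n\to\infty}\tfrac1n\log(M/K)<C(P/N).$$
For every $\delta>0$ and all large $n$, there is a chain with $M$ codewords and $\sigma^2(\Lambda)\le P$ for which the list (3) always has exactly $K$ entries. For each transmitted message, the list omits that message with probability less than $\delta$.

In particular, for $R>C(P/N)$ and $\epsilon>0$, every integer list size $K$ with $2^{n(R-C(P/N)+\epsilon)}\le K\le2^{nR}$ is attained by a code of rate between $R$ and $R+1/n$.

*Proof.*

**Codebook construction.** Choose $S<P$ and $\rho$ with $\limsup\frac1n\log(M/K)<\rho<C(S/N)$. Draw $\mathbf v$ so that $\Lambda(\mathbf v)$ is layered of volume $|\mathcal B_S|/M$, and put
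$$\Lambda=\Lambda(M\mathbf v)\ \subseteq\ \Lambda_s=\Lambda(K\mathbf v)\ \subseteq\ \Lambda_c=\Lambda(\mathbf v).$$
Label the codewords by $\mathbf t(w)=w\mathbf v\bmod\Lambda$ for $w\in\mathbb Z_M$. Take $\alpha=S/(S+N)$.

**List size.** The set $\mathbf Y'+\mathcal V_s$ meets each coset of $\Lambda_s$ exactly once. So the list contains exactly one message from each residue class modulo $K$.

**Probability of error.** Let $\mathbf W=\mathbf X-\alpha\mathbf Y=(1-\alpha)\mathbf X-\alpha\mathbf Z$. Then
$$\mathbf Y'+\mathbf W\equiv\mathbf X+\mathbf U\equiv\mathbf t(w)\pmod\Lambda ,\tag{4}$$
so $w$ is listed whenever $\mathbf W\in\mathcal V_s$. We have $V=|\mathcal B_S|$ and, for large $n$, $V_s=(K/M)V\ge|\mathcal B_{S'}|$ with $S'=S2^{-2\rho}$. Also
$$(1-\alpha)^2S+\alpha^2N=\frac{SN}{S+N}=S\,2^{-2C(S/N)}<S'.$$
By the Crypto lemma and Lemma 4, $\mathbf W\in\mathcal V_s$ whp.

**Choice of a chain.** The probability $\Pr\{\mathbf W\notin\mathcal V_s\mid\mathbf v\}$ does not depend on $w$, and by Markov's inequality it is less than $\delta$ whp. By Lemma 3, $\sigma^2(\Lambda)\le P$ whp. Fix a vector $\mathbf v$ with both properties.

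For the last assertion of the theorem, take $M=K\lceil2^{nR}/K\rceil$. ∎

**Remark 1.** Letting $\epsilon$ decrease slowly with $n$ gives lists of size $2^{n(R-C(P/N))+o(n)}$. The case $K=1$ gives unique decoding below capacity [1, Lemma 6]. The coefficient $\alpha=P/(P+N)$ of [1] works too if $S$ is close enough to $P$, since then $(1-\alpha)^2S+\alpha^2N\le PN/(P+N)<S'$.

Call the random codebook in the proof an *$(M,S)$ code*. It does not depend on $K$ or on the noise, so several receivers can share it. After division by a channel gain, the proof gives the following.

**Corollary 6.** *List decoding with the random code.* Let $\mathbf X$ be a dithered codeword of an $(M,S)$ code, and let $\mathbf Y=\sqrt Q\,\mathbf X+\mathbf Z$ with $Q>0$. Suppose $\mathbf Z$ is independent of the code and of $\mathbf X$, and has power at most $N$. If $K$ divides $M$ and $\limsup\frac1n\log(M/K)<C(SQ/N)$, then the list contains the transmitted message whp. It always contains exactly one message from each class modulo $K$.

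## III. Single Source Decode-and-Forward

The following conventions apply to all our relay schemes.

We use a fixed number of blocks and draw the codes independently. Each code has a fresh dither in each block. Given the lattices, the dithered codewords are then independent and have mean zero, whatever messages they carry. So the mean powers of superposed codewords add, even after a decoding error.

To bound the probability of a first error, we analyze each decoding step with all earlier decisions replaced by their true values. There are finitely many steps, so it suffices that each succeeds whp. Markov's inequality and Lemma 3 then let us fix codes that meet the power constraints and have vanishing error probability. The rate lost in the initial and final blocks vanishes as the number $B$ of messages grows.

### A. One relay

The source and relay have power constraints $P,P_R>0$. The channel is
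$$\mathbf Y_R=\mathbf X_S+\mathbf Z_R,\qquad\mathbf Y_D=\mathbf X_S+\mathbf X_R+\mathbf Z_D,$$
with independent white Gaussian noises of variances $N_R$ and $N_D$.

**Theorem 7.** *The DF rate* [1, Theorem 7]. Nested lattice codes with lattice decoding achieve every rate
$$R<\max_{0\le\beta\le1}\min\left\{C\Big(\frac{\beta P}{N_R}\Big),\ C\Big(\frac{P+P_R+2\sqrt{(1-\beta)PP_R}}{N_D}\Big)\right\}.$$

*Proof.*

**Codebook construction.** Fix $\beta$ and a rate $R>0$ below the minimum. Put $Q_1=\beta P$ and $Q_2=(\sqrt{(1-\beta)P}+\sqrt{P_R})^2$. Choose $S<1$ such that $R<C(SQ_1/N_R)$ and
$$R<C\Big(\frac{S(Q_1+Q_2)}{N_D}\Big)=C\Big(\frac{SQ_1}{N_D}\Big)+C\Big(\frac{SQ_2}{SQ_1+N_D}\Big).$$
Write $R=r_1+r_2$, with $r_1,r_2>0$ strictly below the first and second summands respectively. Put $K=2^{\lceil nr_2\rceil}$ and $M=K2^{\lceil nr_1\rceil}$. Draw an $(M,S)$ code and a $(K,S)$ code.

**Encoding.** Set $w_0=w_{B+1}=0$. In block $b=1,\dots,B+1$, let $\mathbf X_1$ carry $w_b$ in the first code, and let $\mathbf X_2$ carry $w_{b-1}\bmod K$ in the second. The inputs are
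$$\mathbf X_S=\sqrt{\beta P}\,\mathbf X_1+\sqrt{(1-\beta)P}\,\mathbf X_2,\qquad\mathbf X_R=\sqrt{P_R}\,\mathbf X_2 .$$

**Decoding.** Steps 1–3 succeed whp by Corollary 6.

1. The relay knows $\mathbf X_2$ and cancels it. It decodes $w_b$ uniquely, since $R<C(SQ_1/N_R)$.
2. The destination receives $\sqrt{Q_2}\,\mathbf X_2+(\sqrt{Q_1}\,\mathbf X_1+\mathbf Z_D)$. The bracket has power at most $SQ_1+N_D$ by Lemmas 3 and 1. By the choice of $r_2$, the destination decodes $w_{b-1}\bmod K$ uniquely.
3. It cancels $\mathbf X_2$. By the choice of $r_1$, it obtains a list of size $K$ containing $w_b$.
4. This list has exactly one entry in each class modulo $K$, so step 2 of the next block identifies $w_b$. ∎

### B. Several relays

Let node $1$ be the source, nodes $2,\dots,m$ the relays in any chosen order, and node $m+1$ the destination. Node $i\le m$ has power constraint $P_i$. Node $k\ge2$ receives the sum of the other nodes' inputs in independent white Gaussian noise of variance $N_k$.

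**Theorem 8.** *The multi-relay DF rate.* Choose $P_{ij}\ge0$ for $1\le i\le j\le m$ with $\sum_jP_{ij}\le P_i$, and put $Q_j=(\sum_{i\le j}\sqrt{P_{ij}})^2$. Nested lattice codes with lattice list decoding achieve every rate
$$R<\min_{2\le k\le m+1}C\Big(\frac{Q_1+\dots+Q_{k-1}}{N_k}\Big).$$

Taking $m=3$ and optimizing the power splits and the relay order gives [1, Theorem 8]. The proof is in Appendix B.

## IV. Single Source Compress-and-Forward

Lemma 4 also covers quantization with side information. In that application, the uniform vector comes from the finer of the two lattices.

**Theorem 9.** *The CF rate* [1, Theorem 12]. On the channel of Section III-A, lattice CF achieves every rate
$$R<C\Big(\frac P{N_D}+\frac{PP_R}{PN_R+PN_D+P_RN_R+N_RN_D}\Big).$$

*Proof.*

**Codebook construction.** Choose $S<P$ and $S_R<P_R$ so that the inequality still holds with $(S,S_R)$ in place of $(P,P_R)$. Put
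$$N_1=N_R+\frac{SN_D}{S+N_D},\qquad D_0=\frac{N_1(S+N_D)}{S_R}.$$
The inequality then reads $R<C\big(S/N_D+S/(N_R+D_0)\big)$. Choose $D>D_0$ for which it remains true. We can then choose $r$ with
$$C(N_1/D)<r<C\big(S_R/(S+N_D)\big).$$
Let $J=\lceil2^{nr}\rceil$. Draw a $(\lceil2^{nR}\rceil,S)$ code for the source, a $(J,S_R)$ code for the relay, and a layered lattice $\Lambda_q=\Lambda(\mathbf v_q)$ of volume $|\mathcal B_D|$. Put $\Lambda'=\Lambda(J\mathbf v_q)$.

**Encoding.** The source sends a new message in each of $B$ blocks, followed by one dummy block. Using a dither $\mathbf U_q$ for $\Lambda_q$, the relay computes
$$\mathbf E=(\mathbf Y_R+\mathbf U_q)\bmod\Lambda_q,\qquad\mathbf q=\mathbf Y_R+\mathbf U_q-\mathbf E\in\Lambda_q .$$
In the next block it sends the class of $\mathbf q$ in $\Lambda_q/\Lambda'\cong\mathbb Z_J$. In the first block it sends a dummy index. By the Crypto lemma, $\mathbf E$ is uniform on $\mathcal V_q$ given $\Lambda_q$, and $(\mathbf v_q,\mathbf E)$ is independent of the source code, $\mathbf X_S$, $\mathbf Z_R$ and $\mathbf Z_D$.

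**Decoding.**

1. In each block the destination decodes the relay's index by Corollary 6, treating $\mathbf X_S+\mathbf Z_D$ as noise of power at most $S+N_D$. Cancelling the relay's signal leaves $\tilde{\mathbf Y}=\mathbf X_S+\mathbf Z_D$.

2. One block later it knows $\hat{\mathbf Y}=\mathbf q-\mathbf U_q=\mathbf X_S+\mathbf Z_R-\mathbf E$ modulo $\Lambda'$. With $\gamma=S/(S+N_D)$,
$$\hat{\mathbf Y}-\gamma\tilde{\mathbf Y}=-\mathbf E+\big[(1-\gamma)\mathbf X_S-\gamma\mathbf Z_D+\mathbf Z_R\big].$$
The bracket has power at most $N_1$, and $D+N_1<D2^{2r}$. By Lemma 4, this vector lies in $\mathcal V'$ whp. Reduction modulo $\Lambda'$ recovers it, and hence recovers $\hat{\mathbf Y}$.

3. With $\mu=(N_R+D)/(N_R+D+N_D)$, the destination forms
$$\mu\tilde{\mathbf Y}+(1-\mu)\hat{\mathbf Y}=\mathbf X_S+\mu\mathbf Z_D+(1-\mu)(\mathbf Z_R-\mathbf E).$$
By Lemmas 3 and 1, the noise has power at most $\big(1/N_D+1/(N_R+D)\big)^{-1}$. Corollary 6 with $K=1$ recovers the message. ∎

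## V. Conclusion

One random vector and one mean count suffice for the lattice list decoding theorem and for the single-source DF and CF rates. The argument does not show that the lattices are good for covering or attain the Poltyrev exponent. Those properties serve as tools in [1], but are not among the conclusions of the theorems reproved here.

## Appendix

### A. Why the list size needs slack

The proof in [1] ends by taking a rate slack of $1/n^2$, for which its error bound no longer tends to zero. The following change-of-measure argument, of the standard type in [14], shows that no proof can allow so little slack. Nothing above depends on it.

**Proposition 10.** Let $\mathbf Z\sim\mathcal N(\mathbf 0,N\mathbf I)$. Take any dithered nested lattice code with $M$ equiprobable messages and $\sigma^2(\Lambda)\le P$. If a decoder's lists have size at most $K\le M2^{-nC(P/N)+o(\sqrt n)}$, then its error probability exceeds $0.04$ for large $n$.

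*Proof.* The input $\mathbf X$ is uniform on a convex body. By the Brunn–Minkowski inequality, $F(s)=\Pr\{\|\mathbf X\|^2\le s\}$ is log-concave. Since $F(\|\mathbf X\|^2)$ is uniform on $[0,1]$, Jensen's inequality gives $\ln F(nP)\ge\mathbb E\ln F(\|\mathbf X\|^2)=-1$. Consider the event
$$\mathcal E=\{\|\mathbf X\|^2\le nP,\ \ \langle\mathbf X,\mathbf Z\rangle\le0,\ \ \|\mathbf Z\|^2\ge N(n+\sqrt n)\}.$$
By the symmetry of $\mathbf Z$ and the central limit theorem, $\liminf\Pr(\mathcal E)\ge\frac1{2e}\Pr\{\mathcal N(0,1)\ge1/\sqrt2\}>0.044$.

Let $f$ and $g$ be the white Gaussian densities of variances $N$ and $P+N$. On $\mathcal E$,
$$\frac{f(\mathbf Y-\mathbf X)}{g(\mathbf Y)}=2^{nC(P/N)}\exp\Big(\frac{\|\mathbf Y\|^2}{2(P+N)}-\frac{\|\mathbf Z\|^2}{2N}\Big)\le\kappa:=2^{nC(P/N)}e^{-P\sqrt n/(2(P+N))}.$$
If $\mathbf Y$ were drawn from $g$ independently of the message and dither, the decoder would succeed with probability at most $K/M$. Hence $\Pr(\mathcal E\cap\{\text{success}\})\le\kappa K/M\to0$. ∎

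### B. Proof of Theorem 8

**Codebook construction.** Assume $R>0$. Choose $S<1$ and $R'>R$ such that, for every $k$,
$$R'<C\Big(\frac{S\sum_{j<k}Q_j}{N_k}\Big)=\sum_{j<k}C_{jk},\qquad C_{jk}=C\Big(\frac{SQ_j}{N_k+S\sum_{i<j}Q_i}\Big).$$
Ignore indices $j$ with $Q_j=0$. Choose $0<r_{jk}<C_{jk}$ with $\sum_{j<k}r_{jk}=R'$. Put $M=2^{\lceil nR\rceil}$ and $K_{jk}=\max\{1,M2^{-\lceil nr_{jk}\rceil}\}$. For each $j$, independently draw an $(M,S)$ code and a uniform permutation $\pi_j$ of $\mathbb Z_M$.

**Encoding.** Set $w_b=0$ for $b\notin\{1,\dots,B\}$. In block $b=1,\dots,B+m-1$, let $\mathbf X_j$ carry $\pi_j(w_{b-j+1})$ in code $j$. Node $i$ sends $\sum_{j\ge i}\sqrt{P_{ij}}\,\mathbf X_j$.

**Decoding.** Node $k$ decodes $w_c$ at the end of block $c+k-2$, which is in time for its own transmissions. For each $j<k$, it takes block $c+j-1$ and cancels the codewords $\mathbf X_i$ with $i>j$, which carry earlier messages. What remains is
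$$\sqrt{Q_j}\,\mathbf X_j+\sum_{i<j}\sqrt{Q_i}\,\mathbf X_i+\mathbf Z_k .$$
By Lemmas 3 and 1 and Corollary 6, it obtains a list of size $K_{jk}$ that contains $\pi_j(w_c)$ whp. It then seeks the unique $w$ such that $\pi_j(w)$ is in list $j$ for every $j<k$.

By (4), list $j$ has the form $\pi_j(w_c)+\mathcal D_j$, where $\mathcal D_j\subseteq\mathbb Z_M$ depends only on the lattices and the effective noise $\mathbf W$. Condition on the lattices, messages, dithered codewords and channel noises. This fixes every $\mathcal D_j$, and by the Crypto lemma it leaves the permutations independent and uniform.

Suppose every list is correct, so that $0\in\mathcal D_j$ for all $j<k$. For $w\ne w_c$, the differences $\pi_j(w)-\pi_j(w_c)$ are independent and uniform on the nonzero residues. So $w$ survives all the lists with probability
$$\prod_{j<k}\frac{K_{jk}-1}{M-1}\le\prod_{j<k}2^{-nr_{jk}}=2^{-nR'}.$$
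The probability that any wrong message survives is at most $M2^{-nR'}\to0$. Finally, fix the permutations together with the lattices. ∎
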